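\documentclass[letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}

\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ediag}{\mathrm{Ediag}}
\newcommand{\elesub}{\preccurlyeq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\begin{document}
\sloppy

\title{Interpolative fusions via finitely satisfiable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kruckman, Tran, and Walsberg on the existence of interpolative fusions. Their simultaneous transfinite induction is replaced by the choice of one set of least dimension in one type. The same type yields short proofs of their characterization of existentially closed models and of their existence theorems over o-minimal, $\aleph_0$-stable, and $\aleph_0$-stable $\aleph_0$-categorical bases.
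\end{abstract}

\maketitle

\section{Introduction}

\noindent Many model companions describe several structures placed on one set, as independently as a shared reduct allows. Winkler~\cite{Winkler} treated the case where only equality is shared. Generic predicates and automorphisms~\cite{CP} and generic expansions by a reduct~\cite{dE} are later constructions of this kind. Kruckman, Tran, and Walsberg~\cite{KTW} introduced interpolative fusions as a common setting, and proved a general existence theorem. The purpose of this paper is to simplify the proof of that theorem, and with it the proofs of the other four theorems announced in the introduction of~\cite{KTW}.

\medskip\noindent We recall the setting. Fix languages $L_i\supseteq L_\cap$, indexed by a nonempty set $I$, which have the same sorts and intersect pairwise in $L_\cap$. Fix $L_i$-theories $T_i$, not necessarily complete, with a common set $T_\cap$ of $L_\cap$-consequences. Write $L_\cup$ and $T_\cup$ for the unions, and $\sM_i$ and $\sM_\cap$ for the reducts of a model $\sM_\cup\models T_\cup$.

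\medskip\noindent By a \textbf{family} we mean $(X_i)_{i\in J}$, where $J\subseteq I$ is finite and nonempty and each $X_i$ is an $\sM_i$-definable subset of the same $M^x$. A family is \textbf{separated} if there are $\sM_\cap$-definable sets $Y_i\supseteq X_i$ with $\bigcap_{i\in J}Y_i=\emptyset$. The structure $\sM_\cup$ is \textbf{interpolative} if every family that is not separated has a common point. When the interpolative models of $T_\cup$ form an elementary class, one says that the \textbf{interpolative fusion} $T^*_\cup$ exists; it is the theory of this class. Its relation to model companions is as follows.

\begin{thm}[{\cite[Theorem 1.1]{KTW}}]\label{thm:ec}
If every $T_i$ is model-complete, then the interpolative models of $T_\cup$ are exactly its existentially closed models. Consequently, $T^*_\cup$ exists if and only if $T_\cup$ has a model companion, and then the two agree.
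\end{thm}

\noindent An \textbf{ordinal dimension} on $T_\cap$ assigns an ordinal $\dim Y$ to each nonempty definable set $Y$ in each $T_\cap$-model, and $-\infty$ to the empty set, in such a way that
\[\dim(Y\cup Z)=\max\{\dim Y,\dim Z\}.\]
(Two further conditions are imposed in~\cite{KTW}; we will not need them.) Let $W$ be $\sM_\cap$-definable. A set $A$ is \textbf{pseudo-dense} in $W$ if it meets every nonempty $\sM_\cap$-definable subset of $W$ of dimension $\dim W$. If also $A\subseteq W$, then $W$ is a \textbf{pseudo-closure} of $A$. The theory $T_i$ \textbf{has pseudo-closures} if every definable set in every $T_i$-model has one. It \textbf{defines pseudo-denseness} if ``$X$ is pseudo-dense in $W$'' is uniformly definable in $T_i$, for $\sM_i$-definable $X$ and $\sM_\cap$-definable $W$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.4]{KTW}}]\label{thm:main}
Let $T_\cap$ carry an ordinal dimension. If every $T_i$ has pseudo-closures and defines pseudo-denseness, then $T^*_\cup$ exists.
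\end{thm}

\noindent The issue is to show that the members of a non-separated family are all pseudo-dense in one nonempty set. In \cite[Proposition 3.2]{KTW} the contrapositive is proved by simultaneous transfinite induction on $|J|$ ordinals. One member of the family is cut down at each step, and separating sets are reassembled on the way back. We know of no other published proof.

\medskip\noindent Our proof has no induction and constructs no separating sets. A non-separated family comes with an $L_\cap$-type $p$ that is finitely satisfiable in each $X_i$ (Lemma~\ref{lem:type}). Once $p$ is fixed, the $X_i$ can be handled separately: each is pseudo-dense in all sufficiently small members of $p$ (Lemma~\ref{lem:key}). As $p$ is closed under finite intersections, the theorem follows. The entire proof consists of Lemma~\ref{lem:type} and items \ref{lem:easy}--\ref{thm:axioms}, and it quotes nothing but the existence of ultrafilters.

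\medskip\noindent The type $p$ also gives direct access to the concrete existence theorems, where most of the technical work of~\cite{KTW} lies. Their terminology is recalled in Sections~\ref{sec:top}--\ref{sec:cat}.

\begin{thm}[{\cite[Theorems 1.5--1.7]{KTW}}]\label{thm:cases}
Each of the following conditions implies that $T^*_\cup$ exists.
\begin{enumerate}
\item $T_\cap$ is o-minimal and is an open core of every $T_i$.
\item $T_\cap$ is $\aleph_0$-stable and defines multiplicity, and every $T_i$ defines induced dimension.
\item $T_\cap$ is complete, $\aleph_0$-stable, and $\aleph_0$-categorical, and either
\begin{enumerate}
\item every $T_i^{\eq}$ eliminates $\exists^\infty$, or
\item $T_\cap$ weakly eliminates imaginaries and every $T_i$ eliminates $\exists^\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

\noindent For (1) we use only the frontier inequality. This removes two hypotheses, the residue inequality and definability of dimension, from the general topological result \cite[Theorem 4.10]{KTW}. For (2) we need neither pseudo-cells nor definability of pseudo-denseness. We deduce (3) from (2) by one short induction on rank, in place of the nested inductions of \cite[Proposition 6.5]{KTW}. This uses one of the two theorems of Cherlin, Harrington, and Lachlan~\cite{CHL} quoted in~\cite{KTW}.

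\medskip\noindent Several ingredients are borrowed, although we prove them here. The axioms in Theorem~\ref{thm:axioms}, the easy Lemma~\ref{lem:easy}, and the use of unnesting and joint consistency for Theorem~\ref{thm:ec} come from~\cite{KTW}. So does the idea, in Section~\ref{sec:cat}, of removing components of top rank and bounding their number by elimination of $\exists^\infty$; it has antecedents in \cite{Winkler,CP}. Choosing a formula of least rank in a type is a standard device going back to Morley. Here it plays the part that the locus of a point plays in the geometric axioms for difference fields~\cite{CH}.

\subsection{Conventions and notation}
Languages may have many sorts, $x$ and $y$ are finite tuples of variables, and $M^x$ is the corresponding product of sorts. Definable sets may use parameters. The letters $P,U,V,W,Y,Z$ always denote $\sM_\cap$-definable subsets of $M^x$. A property of definable sets is \textbf{uniformly definable} in a theory if, once defining formulas for the sets are fixed, one formula in their parameters expresses the property in all models of the theory.

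\section{Types and model companions}\label{sec:types}

\noindent In this section we express separation in terms of types and deduce Theorem~\ref{thm:ec}. By a \textbf{type} we mean, unless we say otherwise, a complete $L_\cap$-type over $M$, viewed as an ultrafilter of $\sM_\cap$-definable subsets of $M^x$. A type $p$ is \textbf{finitely satisfiable} in $A\subseteq M^x$ if each member of $p$ meets $A$. Equivalently, $p$ contains every $\sM_\cap$-definable superset of $A$. In this case
\begin{equation}\tag{$*$}\label{eq:star}
Z\in p\ \text{ and }\ A\cap Z\subseteq Y\quad\text{imply}\quad Y\in p,
\end{equation}
since otherwise $Z\setminus Y$ would be a member of $p$ missing $A$.

\begin{lem}\label{lem:type}
A family $(X_i)_{i\in J}$ is not separated if and only if some type is finitely satisfiable in every $X_i$.
\end{lem}

\begin{proof}
Consider the $\sM_\cap$-definable sets that contain at least one $X_i$. Those containing a given $X_i$ are closed under finite intersections. So the family is not separated exactly when the whole collection has the finite intersection property, that is, when it extends to an ultrafilter.
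\end{proof}

\noindent We call such a type a \textbf{common type} of the family. The rest of this section is not used later. We need Robinson's joint consistency theorem, and recall its usual proof for completeness.

\begin{fact}\label{fact:rob}
Let $(K_i)_{i\in I}$ be languages containing $K$ and intersecting pairwise in $K$. If $\Sigma_i$ are consistent $K_i$-theories that all contain the same complete $K$-theory, then $\bigcup_{i\in I}\Sigma_i$ is consistent.
\end{fact}

\begin{proof}
By compactness we may take $I=\mathbb{Z}/n\mathbb{Z}$. We build $\sN^k\models\Sigma_k$ for $k\geq0$, so that the $K$-reducts form an elementary chain and $\sN^{k-n}\elesub\sN^k$ for $k\geq n$. At a stage $k>0$ we must satisfy the elementary diagram $\ediag(\sN^{k-1}|_K)$ together with $\Sigma_k$ if $k<n$, or with $\ediag(\sN^{k-n})$ if $k\geq n$. Any finite part of the first diagram can be satisfied in a model of $\Sigma_k$ by completeness, or in $\sN^{k-n}$ by elementarity, respectively. So $\sN^k$ exists. For each $i$, the union of the chain is also the union of an elementary chain of $\Sigma_i$-models.
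\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ec}]
Let $\sM_\cup$ be existentially closed, and let $(X_i)_{i\in J}$ have a common type $p$. By model-completeness, $X_i$ is defined by an existential $L_i(M)$-formula $\varphi_i(x)$. Put $\varphi_i=\top$ for $i\notin J$, and let $c$ be new constants. Each theory
\[\Sigma_i=\ediag(\sM_i)\cup p(c)\cup\{\varphi_i(c)\}\]
is finitely satisfiable in $\sM_i$ and contains the complete $L_\cap(M,c)$-theory $p(c)$. By Fact~\ref{fact:rob}, some $T_\cup$-model extending $\sM_\cup$ satisfies $\exists x\bigwedge_{i\in J}\varphi_i(x)$. Hence so does $\sM_\cup$, and $\sM_\cup$ is interpolative.

Conversely, let $\sM_\cup$ be interpolative, and let an existential $L_\cup(M)$-sentence hold in an extension $\sN_\cup\models T_\cup$. Passing to a disjunct, we may assume that its matrix is a conjunction of literals. Naming each subterm by a new variable, we may assume that each literal contains at most one symbol of $L_\cup$. The sentence then has the form $\exists x\bigwedge_{i\in J}\varphi_i(x)$ with $\varphi_i$ an $L_i(M)$-formula. Let $a\in N^x$ be a witness. As $\sM_i\elesub\sN_i$, the $L_\cap$-type of $a$ over $M$ is finitely satisfiable in each $\varphi_i(\sM_i)$. These sets are therefore not separated, so they have a common point.

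For the last assertion, model-complete theories are $\forall\exists$-axiomatizable, and hence so is $T_\cup$. Such a theory has a model companion exactly when its existentially closed models form an elementary class, and the companion then axiomatizes that class \cite[Theorem 8.3.6]{Hodges}.
\end{proof}

\section{Pseudo-topological base}\label{sec:main}

\noindent From now on $T_\cap$ carries an ordinal dimension. Consider the following property of $\sM_\cup$.
\begin{itemize}
\item[(P)] If $W\neq\emptyset$ and all members of a family are pseudo-dense in $W$, then the family has a common point.
\end{itemize}

\begin{lem}\label{lem:easy}
Every interpolative model of $T_\cup$ satisfies \textup{(P)}.
\end{lem}

\begin{proof}
Let each $X_i$ be pseudo-dense in $W\neq\emptyset$, and let $Y_i\supseteq X_i$. The set $W\setminus Y_i$ misses $X_i$, so it has smaller dimension than $W$. Finitely many such sets cannot cover $W$, so $\bigcap_{i\in J}Y_i\neq\emptyset$. Thus the family is not separated.
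\end{proof}

\noindent The converse rests on a statement about a single set.

\begin{lem}\label{lem:key}
Suppose $T_i$ has pseudo-closures, and $p$ is finitely satisfiable in an $\sM_i$-definable set $X$. Then there is $P\in p$ such that $X$ is pseudo-dense in every $W\in p$ with $W\subseteq P$.
\end{lem}

\begin{proof}
Take $Z\in p$ of least dimension, and let $P$ be a pseudo-closure of $X\cap Z$. Then $P\in p$ by \eqref{eq:star}. Since $P\setminus Z$ misses $X\cap Z$, it has smaller dimension than $P$, so $\dim P=\dim(P\cap Z)\leq\dim Z$. By the choice of $Z$, every $W\in p$ with $W\subseteq P$ has $\dim W=\dim P$. So an $\sM_\cap$-definable subset of $W$ of full dimension has full dimension in $P$, and meets $X$.
\end{proof}

\noindent We obtain Theorem~\ref{thm:main}, with the same axioms as in~\cite{KTW}.

\begin{thm}\label{thm:axioms}
Suppose every $T_i$ has pseudo-closures. Then a model of $T_\cup$ is interpolative if and only if it satisfies \textup{(P)}. If every $T_i$ also defines pseudo-denseness, then $T^*_\cup$ exists.
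\end{thm}

\begin{proof}
One direction is Lemma~\ref{lem:easy}. Assume (P), and let $(X_i)_{i\in J}$ be a non-separated family. Take a common type $p$, and for each $X_i$ take $P_i\in p$ as in Lemma~\ref{lem:key}. Then $W=\bigcap_{i\in J}P_i$ lies in $p$. So $W$ is nonempty and every $X_i$ is pseudo-dense in it, and (P) gives a common point.

If every $T_i$ defines pseudo-denseness, then (P) is expressed by the sentences
\[\forall y\,\Big(\Big(\exists x\,\psi(x,y)\wedge\bigwedge_{i\in J}\delta_i(y)\Big)\rightarrow\exists x\bigwedge_{i\in J}\varphi_i(x,y)\Big).\]
Here $\psi$ is an $L_\cap$-formula, $\varphi_i$ is an $L_i$-formula, and $\delta_i(b)$ says that $\varphi_i(\sM_i,b)$ is pseudo-dense in $\psi(\sM_\cap,b)$.
\end{proof}

\begin{rem}\label{rem:cells}
The version with pseudo-cells, \cite[Theorem 3.4]{KTW}, follows at once. If $\sC$ is a pseudo-cell collection, then for each $W\neq\emptyset$ there are $W_1,\dots,W_n$ with $\dim(W\mathbin{\triangle}\bigcup_k W_k)<\dim W$ and $\sM_\cap$-definable bijections $f_k$ from $W_k$ onto members of $\sC$ which preserve the dimension of definable subsets. Choose $k$ with $\dim(W\cap W_k)=\dim W$. If each $X_i$ is pseudo-dense in $W$, then each $X_i$ is pseudo-dense in $W_k$, so each $f_k(X_i\cap W_k)$ is pseudo-dense in $f_k(W_k)\in\sC$. A common point of these images pulls back to one of the $X_i$. Hence (P) is equivalent to its restriction to $W\in\sC$. That restriction is first-order as soon as membership in $\sC$ and pseudo-denseness in members of $\sC$ are uniformly definable.
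\end{rem}

\section{Topological base}\label{sec:top}

\noindent In this section $T_\cap$ also has a \textbf{definable topology}: for each $x$, the instances of some $L_\cap$-formula form a basis for a topology on $M^x$ in every model. Write $\cl$ for closure and $\fr(Y)=\cl(Y)\setminus Y$. The \textbf{frontier inequality} says that $\dim\fr(Y)<\dim Y$ for all $Y\neq\emptyset$. We call $T_\cap$ an \textbf{open core} of $T_i$ if, in all $T_i$-models, closures of $\sM_i$-definable sets are $\sM_\cap$-definable.

\medskip\noindent In an o-minimal theory (of densely ordered structures, as usual), o-minimal dimension is an ordinal dimension satisfying the frontier inequality \cite[Chapter 4, \S1]{vdD}. So the next result contains Theorem~\ref{thm:cases}(1).

\begin{thm}\label{thm:top}
Suppose the frontier inequality holds and $T_\cap$ is an open core of every $T_i$. Then $T^*_\cup$ exists, and is axiomatized by $T_\cup$ and the following scheme: if $U\neq\emptyset$ and $U\subseteq\cl(X_i\cap U)$ for all $i\in J$, then $\bigcap_{i\in J}X_i\neq\emptyset$.
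\end{thm}

\begin{proof}
The scheme is first-order because the topology is definable. Under its hypothesis, any $Y\subseteq U$ missing $X_i$ lies in $\fr(U\setminus Y)$, and so has smaller dimension than $U$. Thus each $X_i$ is pseudo-dense in $U$, and interpolative models satisfy the scheme by Lemma~\ref{lem:easy}.

Conversely, assume the scheme, let $p$ be a common type of $(X_i)_{i\in J}$, and take $Z\in p$ of least dimension. The sets
\[W=Z\cap\bigcap_{i\in J}\cl(X_i\cap Z)\quad\text{and}\quad U=Z\setminus\cl(Z\setminus W)\]
are $\sM_\cap$-definable, and $U\subseteq W$. By \eqref{eq:star} we have $W\in p$, so $\dim W=\dim Z$. As $W\setminus U\subseteq\fr(Z\setminus W)$ has smaller dimension, $U\neq\emptyset$. Finally, $U$ is open in $Z$ and lies in $\cl(X_i\cap Z)$, so it lies in $\cl(X_i\cap U)$. The scheme gives a common point.
\end{proof}

\section{$\aleph_0$-stable base}\label{sec:stable}

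\noindent Now let $T_\cap$ be $\aleph_0$-stable and let $\dim$ be Morley rank. We use the basic theory of Morley rank and degree, for which see \cite[Chapters 6 and 8]{TZ}. The rank $\dim p$ of a type is the least rank of its members. Since our types are over a model, each type $p$ has a member of rank $\dim p$ and degree one. A nonempty definable set of rank $\alpha$ lies in at least one, and in only finitely many, types of rank $\alpha$.

\medskip\noindent The \textbf{induced dimension} of $A\subseteq M^x$ is
\[\dim' A=\min\{\dim Y: A\subseteq Y\}.\]
Clearly $\dim'(A\cup B)=\max\{\dim'A,\dim'B\}$. In~\cite{KTW} induced dimension is the rank of a pseudo-closure, which is the same thing. Indeed, a definable superset of lexicographically least rank and degree is a pseudo-closure. And if $P$ is any pseudo-closure of $A$ and $A\subseteq Y$, then $P\setminus Y$ misses $A$, so $\dim P=\dim(P\cap Y)\leq\dim Y$.

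\medskip\noindent We say $T_\cap$ \textbf{defines multiplicity} if each condition ``$Y$ has rank $\alpha$ and degree $n$'' is uniformly definable in $T_\cap$. We say $T_i$ \textbf{defines induced dimension} if each condition ``$\dim'X=\alpha$'' is uniformly definable in $T_i$. The following is Theorem~\ref{thm:cases}(2).

\begin{thm}\label{thm:stable}
Suppose $T_\cap$ defines multiplicity and every $T_i$ defines induced dimension. Then $T^*_\cup$ exists, and is axiomatized by $T_\cup$ and the following scheme, with $\alpha$ ranging over ordinals: if $Z$ has rank $\alpha$ and degree one, and $\dim'(X_i\cap Z)=\alpha$ for all $i\in J$, then $\bigcap_{i\in J}X_i\neq\emptyset$.
\end{thm}

\begin{proof}
The scheme is first-order by assumption. Under its hypothesis, if $Y\subseteq Z$ has rank $\alpha$, then $Z\setminus Y$ has smaller rank and cannot contain $X_i\cap Z$. Thus each $X_i$ is pseudo-dense in $Z$, and interpolative models satisfy the scheme by Lemma~\ref{lem:easy}.

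Conversely, assume the scheme, let $p$ be a common type of $(X_i)_{i\in J}$, and take $Z\in p$ of rank $\alpha=\dim p$ and degree one. By \eqref{eq:star}, every $Y\supseteq X_i\cap Z$ lies in $p$, so $\dim'(X_i\cap Z)=\alpha$. The scheme gives a common point.
\end{proof}

\section{$\aleph_0$-stable and $\aleph_0$-categorical base}\label{sec:cat}

\noindent In this section we assume the hypotheses of Theorem~\ref{thm:cases}(3) and verify those of Theorem~\ref{thm:stable}. By the Ryll-Nardzewski theorem, there are only finitely many $L_\cap$-types in a given finite tuple of variables over a given finite set. So these types are isolated, and every $T_\cap$-model is $\aleph_0$-saturated. The rank and degree of a definable set depend only on its defining formula and the type of the parameters, so $T_\cap$ defines multiplicity. We need one deeper result, in the same form in which it is used in~\cite{KTW}.

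\begin{fact}[{\cite[Theorem 6.3]{CHL}}]\label{fact:chl}
If $\sM$ is a model of an $\aleph_0$-stable, $\aleph_0$-categorical theory, then for every complete type $p(x)$ over $M$ there is $d\in M^x\times M^x$ over which $p$ is definable.
\end{fact}

\noindent For $e=(a,d)\in M^x\times(M^x\times M^x)$, let $V_e$ be the set of realizations in $M^x$ of the $L_\cap$-type of $a$ over $d$. By the Ryll-Nardzewski theorem, the $V_e$ are the instances of a single $L_\cap$-formula.

\begin{lem}\label{lem:family}
Every type $p$ contains some $V_e$ of rank $\dim p$ and degree one. Moreover, $\dim M^x<\omega$.
\end{lem}

\begin{proof}
Take $d$ as in Fact~\ref{fact:chl}. Then $p$ is the unique nonforking extension of $p|d$, so $p|d$ has rank $\dim p$ and degree one. Being isolated, $p|d$ has a realization $a\in M^x$, and $e=(a,d)$ works. The $V_e$ have only finitely many ranks, hence so do the types, and hence so do the nonempty definable subsets of $M^x$. By $\aleph_0$-saturation the latter ranks form an initial segment of the ordinals, so they are finite.
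\end{proof}

\noindent Hypotheses (a) and (b) enter only through the next lemma.

\begin{lem}\label{lem:bound}
Let $\sim$ be an equivalence relation on a set $E$, both $L_\cap$-definable without parameters, and let $D_b\subseteq E$ be the instances of an $L_i$-formula. There is $n$ such that, in every $T_i$-model, any $D_b$ meeting finitely many $\sim$-classes meets at most $n$ of them.
\end{lem}

\begin{proof}
Under (a) this is immediate. Assume (b), and let $q$ be one of the finitely many $L_\cap$-types over $\emptyset$ of elements of $E/{\sim}$. For $c$ realizing $q$, weak elimination of imaginaries gives a real tuple $a$ with $c\in\dcl^{\eq}(a)$ and $a\in\acl^{\eq}(c)$ in $\sM_\cap$. A formula isolating $\tp(a,c)$ defines a finite-to-one map $g_q$ from a set of real tuples onto the realizations of $q$. If $D_b/{\sim}$ is finite, then so are the sets $g_q^{-1}(D_b/{\sim})$. Their sizes are bounded since $T_i$ eliminates $\exists^\infty$, and the sum of their sizes is at least $|D_b/{\sim}|$.
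\end{proof}

\begin{prop}\label{prop:induced}
For each $i\in I$ and each natural number $r$, the condition $\dim'X<r$ on $\sM_i$-definable sets $X\subseteq M^x$ is uniformly definable in $T_i$.
\end{prop}

\begin{proof}
We use induction on $r$, for all formulas at once. For $r=0$ the condition says $X=\emptyset$. Assume the result for $r$, and let $X$ range over the instances of an $L_i$-formula.

Let $E$ be the set of $e$ such that $V_e$ has rank $r$ and degree one. For $e,e'\in E$, write $e\sim e'$ if $\dim(V_e\cap V_{e'})=r$, or equivalently if $\dim(V_e\mathbin{\triangle}V_{e'})<r$. By induction the sets
\[D_X=\{e\in E:\dim'(X\cap V_e)\geq r\}\]
are the instances of an $L_i$-formula. Let $n$ be the bound from Lemma~\ref{lem:bound}. We claim that $\dim'X\leq r$ if and only if there are $m\leq n$ and $e_1,\dots,e_m\in E$ with
\begin{equation}\tag{$\dagger$}\label{eq:cover}
\dim'\big(X\setminus(V_{e_1}\cup\dots\cup V_{e_m})\big)<r.
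\end{equation}
The latter condition is uniformly definable by induction, so the claim suffices.

Clearly \eqref{eq:cover} implies $\dim'X\leq r$. Conversely, let $X\subseteq Y$ with $\dim Y\leq r$. Applying Lemma~\ref{lem:family} to the finitely many types of rank $r$ that contain $Y$, we obtain \eqref{eq:cover} for some $m\geq0$. Choose an instance of \eqref{eq:cover} with $m$ least. Then the $e_j$ lie in $D_X$ and are pairwise inequivalent, as otherwise one of them could be omitted. If $e\in E$ is equivalent to no $e_j$, then the inclusion
\[X\cap V_e\subseteq\Big(X\setminus\bigcup_jV_{e_j}\Big)\cup\bigcup_j(V_e\cap V_{e_j})\]
shows that $e\notin D_X$. So $D_X$ meets exactly $m$ classes, and $m\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\textup{(3)}]
All ranks are finite by Lemma~\ref{lem:family}, so Proposition~\ref{prop:induced} shows that every $T_i$ defines induced dimension. As $T_\cap$ defines multiplicity, Theorem~\ref{thm:stable} applies.
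\end{proof}

\begin{thebibliography}{KTW21}

\bibitem[CH99]{CH}
Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem[CHL85]{CHL}
G. Cherlin, L. Harrington, and A. H. Lachlan, \emph{$\aleph_0$-categorical, $\aleph_0$-stable structures}, Ann. Pure Appl. Logic \textbf{28} (1985), 103--135.

\bibitem[CP98]{CP}
Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem[dE18]{dE}
C. d'Elb\'ee, \emph{Generic expansions by a reduct}, arXiv:1810.11722.

\bibitem[vdD98]{vdD}
L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser., vol. 248, Cambridge University Press, 1998.

\bibitem[Hod93]{Hodges}
W. Hodges, \emph{Model theory}, Encyclopedia Math. Appl., vol. 42, Cambridge University Press, 1993.

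\bibitem[KTW21]{KTW}
A. Kruckman, C.-M. Tran, and E. Walsberg, \emph{Interpolative fusions}, J. Math. Log. \textbf{21} (2021). Numbering follows the version \emph{Interpolative fusions I}, arXiv:1811.06108.

\bibitem[TZ12]{TZ}
K. Tent and M. Ziegler, \emph{A course in model theory}, Lecture Notes in Logic, vol. 40, Cambridge University Press, 2012.

\bibitem[Win75]{Winkler}
P. M. Winkler, \emph{Model-completeness and Skolem expansions}, Model theory and algebra, Lecture Notes in Math., vol. 498, Springer, 1975, pp. 408--463.

\end{thebibliography}

\end{document}
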